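\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem*{propA}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand\ew{\varepsilon}
\newcommand\rev{\curvearrowright}
\newcommand\RR{\mathcal{R}}
\newcommand\SSS{\mathcal{S}}
\newcommand\TT{\mathcal{T}}
\newcommand\DL{\diamondsuit_\lambda}
\newcommand\BP[1]{B_{#1}^{+}}
\newcommand\BPr[1]{\widetilde{B}_{#1}^{+}}
\newcommand\sg[2]{\sigma_{#1}^{(#2)}}
\newcommand\ga{\mathtt{a}}
\newcommand\gc{\mathtt{c}}
\newcommand\gd{\mathtt{d}}
\newcommand\gee{\mathtt{e}}
\newcommand\gf{\mathtt{f}}
\newcommand\gG{\mathtt{g}}
\newcommand\gp{\mathtt{p}}
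\newcommand\gq{\mathtt{q}}
\newcommand\un[1]{\underline{#1}}
\newcommand\ov[1]{\overline{#1}}

\begin{document}

\title{A cancellativity criterion without noetherianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{monoid presentation, cancellativity, subword reversing, cube condition, left graph, colored braids, monoid embeddability}

\subjclass{20M05, 20F36}

\begin{abstract}
We prove a criterion for the left cancellativity of a presented monoid that makes no noetherianity assumption. It contains Dehornoy's criterion based on reversing grids, the cube criteria for noetherian presentations and for short relations, and Adjan's theorem on the left graph. A finite presentation shows that noetherianity cannot simply be deleted from Dehornoy's statement. We also prove that the monoid of braids with colored crossings embeds in a group, whereas its restricted version is not cancellative on twelve strands or more.
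\end{abstract}

\maketitle

Two classical methods deduce left cancellativity from the shape of a monoid presentation~$(\SSS, \RR)$. Adjan's theorem~\cite{Adj} applies when the left graph of the presentation is a forest, which leaves room for few relations. Subword reversing, which goes back to Garside~\cite{Gar}, allows many relations and reduces the problem to a condition on triples of letters. Dehornoy developed it for complemented presentations in~\cite{Dgc} and for arbitrary ones in~\cite{Dgp, Deh}. The main result of~\cite{Deh} states that the monoid is left cancellative under the following three assumptions.
\begin{itemize}
\item[(D1)] Some map~$\mu$ from words to ordinals is constant on equivalence classes and satisfies $\mu(sw) > \mu(w)$ for every letter~$s$ and every word~$w$.
\item[(D2)] For every letter~$s$ and every relation $w = w'$, each reversing grid from~$(s, w)$ is equivalent to one from~$(s, w')$, and conversely.
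\item[(D3)] No relation has the form $sw = sw'$ with $w \ne w'$.
\end{itemize}
Assumption~(D1), noetherianity, restricts the monoid itself. For instance, it excludes every presentation of the Klein bottle monoid $\langle a, x \mid x = axa\rangle^+$, which Adjan's theorem does cover. It is known to be dispensable for some special presentations, such as the complemented ones whose relations involve words of length at most two and satisfy the sharp cube condition~\cite[Prop.~II.4.16]{Book}. In this paper we replace~(D1) with a condition on the derivations that witness~(D2). We also allow the grids to be built from tiles other than the defining relations.

\begin{propA}
Let $(\SSS, \RR)$ be a presentation of a monoid~$M$, let $\TT$ be a tile system, and let $\lambda$ be a map from $\RR \times M$ to the ordinals. Assume that, for every letter~$s$, every relation $w = w'$ read in either direction, and every $\TT$-grid from~$(s, w)$, there is a $\TT$-grid from~$(s, w')$ whose right and bottom edges are obtained from those of the first grid by steps of smaller $\lambda$-rank than $w = w'$, steps of equal rank being allowed at the beginning of the bottom edge. Then $M$ is left cancellative if, and only if, every tile of~$\TT$ with a source of the form~$(s, s)$ has equivalent right and bottom edges.
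\end{propA}

Tile systems and ranks are defined in Section~\ref{S:Criterion}, where a slightly more general statement is proved (Proposition~\ref{P:Main}). Under~(D1), the requirement on ranks is automatic for a suitable~$\lambda$, and we recover the criterion of~\cite{Deh}. With a constant~$\lambda$, we recover the criterion for short relations and Adjan's theorem. Example~\ref{X:Klein} gives monoids covered by none of these three results. The idea of replacing a termination assumption with a labeling of the steps is borrowed from van Oostrom's decreasing diagrams~\cite{vO}, although we do not use his theorem.

One would like to dispense with ranks altogether. This is impossible.

\begin{propA}
There is a finite complemented presentation that satisfies \textup{(D2)} and~\textup{(D3)}, and even the sharp cube condition on letters, but whose monoid is not left cancellative.
\end{propA}

The application given in~\cite{Deh} is that the monoid~$\BP{n, C}$ of positive $n$-strand braids with crossings colored in~$C$ is cancellative. Four questions are left open there. Three concern the embeddability of~$\BP{n, C}$ and the $3$-Ore condition. The fourth, due to Berenstein, Greenstein, and Li, asks whether a variant~$\BPr{n, C}$ with fewer relations is cancellative and embeds in a group. We answer these questions in Section~\ref{S:Braids}, by direct arguments. In particular:

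\begin{propA}
The monoid~$\BP{n, C}$ embeds in its universal group for all~$n$ and~$C$. For $n \ge 12$ and $\#C \ge 2$, the monoid~$\BPr{n, C}$ is neither left nor right cancellative.
\end{propA}

We do not know the least~$n$ for which cancellation fails in~$\BPr{n, C}$.

\section{Reversing with ranks}\label{S:Criterion}

We first set up grids for an arbitrary system of tiles (Section~\ref{SS:Grids}). We then introduce ranks and show how to move a derivation through a grid (Section~\ref{SS:Ranks}). The criterion and its special cases follow (Section~\ref{SS:Main}), and the counterexample comes last (Section~\ref{SS:Counter}).

\subsection{Tiles and grids}\label{SS:Grids}

Throughout, $(\SSS, \RR)$ is a monoid presentation, $\equiv$ is the congruence on~$\SSS^*$ generated by~$\RR$, and $[w]$ is the class of a word~$w$ in $M = \SSS^*/{\equiv}$. The empty word is~$\ew$, and an \emph{$\ew$-relation} is a relation with an empty side. Relations are unordered pairs, so a statement about a relation $w = w'$ is always meant for both readings.

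\begin{defi}
A \emph{tile} is a quadruple, written $(s, t) \rev (a, b)$, with $s, t$ in~$\SSS$ and $a, b$ in~$\SSS^*$ satisfying $sb \equiv ta$. It is viewed as a rectangle with left edge~$s$, top edge~$t$, right edge~$a$, and bottom edge~$b$. A \emph{tile system} is a set~$\TT$ of tiles that contains all \emph{cancellation tiles} $(s, s) \rev (\ew, \ew)$, and that contains $(t, s) \rev (b, a)$ whenever it contains $(s, t) \rev (a, b)$. The \emph{standard} system consists of the cancellation tiles and of the tiles for which $sb = ta$ is a relation of~$\RR$.

The \emph{$\TT$-grids} are the rectangles built from the tiles of~$\TT$ and the trivial grids $(u, \ew) \rev (u, \ew)$ and $(\ew, v) \rev (\ew, v)$ by finitely many gluings of the following two types:
\begin{align}
\label{E:H}
&(u, v) \rev (u_0, v_1) \text{ and } (u_0, v') \rev (u_1, v'_1) &&\text{give}& (u, vv') &\rev (u_1, v_1v'_1),\\
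\label{E:V}
&(u, v) \rev (u_1, v_0) \text{ and } (u', v_0) \rev (u'_1, v_1) &&\text{give}& (uu', v) &\rev (u_1u'_1, v_1).
\end{align}
Here $(u, v) \rev (u_1, v_1)$ denotes a grid with \emph{source}~$(u, v)$ and \emph{target}~$(u_1, v_1)$. We say that reversing is \emph{complete} for~$\TT$ if $u \equiv v$ implies $(u, v) \rev (\ew, \ew)$.
\end{defi}

The grids of the standard system are those of~\cite{Deh}, where two grids are called equivalent if their corresponding edges are $\equiv$-equivalent. The usual elementary properties hold for every system.

\begin{lemm}\label{L:Basic}
\textup{(i)} If $(u, v) \rev (u_1, v_1)$ holds, then so do $uv_1 \equiv vu_1$ and $(v, u) \rev (v_1, u_1)$.

\textup{(ii)} A grid with an empty left or top edge has its target equal to its source. A grid from a pair of letters has the target of a tile from that pair. For all words~$x, u$, we have $(xu, x) \rev (u, \ew)$.

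\textup{(iii)} Every grid from~$(u, vv')$ splits as in~\eqref{E:H}, and every grid from~$(uu', v)$ splits as in~\eqref{E:V}.
\end{lemm}

\begin{proof}
The last assertion of~(ii) follows by induction on the length of~$x$, using cancellation tiles. The other assertions follow by induction on the construction of the grid. For the first half of~(iii), tiles and trivial grids are immediate. If the grid comes from~\eqref{E:H}, we split the piece in which the cut falls. If it comes from~\eqref{E:V}, we split the upper piece, which determines a cut in the top edge of the lower piece, and then we split the latter. The second half is symmetric.
\end{proof}

The presentation is \emph{complemented} if it has no $\ew$-relation, no relation $s\cdots = s\cdots$, and at most one relation $s\cdots = t\cdots$ for all letters $s \ne t$. In that case, by Lemma~\ref{L:Basic}(iii), the target of a standard grid is determined by its source. Moreover, for a relation $sb = ta$, both $(s, sb)$ and~$(s, ta)$ have target~$(\ew, b)$. So, when comparing the standard grids from~$(s, w)$ and~$(s, w')$ for a complemented presentation, we may assume that $s$ is the first letter of neither~$w$ nor~$w'$.

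\subsection{Moving a derivation through a grid}\label{SS:Ranks}

Fix a map~$\lambda$ from $\RR \times M$ to the ordinals. A \emph{step} is a transformation $xwy \to xw'y$, where $w = w'$ is a relation. It is \emph{initial} if $x$ is empty. Its \emph{rank over} a word~$z$ is $\lambda(w{=}w', [yz])$. The word~$z$ stands for whatever follows the word being transformed. It plays no role when $\lambda$ depends on the relation only.

\begin{defi}
Let $\alpha$ be an ordinal. We write $v \sim_\alpha^z v'$ if $v'$ is obtained from~$v$ by finitely many steps of rank~$< \alpha$ over~$z$. We write $v \approx_\alpha^z v'$ if initial steps of rank~$\alpha$ over~$z$ are allowed as well. A word~$z$ is \emph{$\alpha$-small} if $\lambda(w{=}w', [y]) < \alpha$ holds whenever $w = w'$ is a relation and $z \equiv xwy$ holds for some~$x$.
\end{defi}

These notions depend on~$z$ only through~$[z]$. The following facts are immediate from the definitions:
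\begin{gather}
\label{E:Context}
v \sim_\alpha^{yz} v' \text{ implies } xvy \sim_\alpha^z xv'y, \text{ and } v \approx_\alpha^{yz} v' \text{ implies } vy \approx_\alpha^z v'y;\\
\label{E:Small}
\text{if $vz$ is $\alpha$-small, then so is~$z$, and $v \equiv v'$ implies $v \sim_\alpha^z v'$.}
\end{gather}

\begin{defi}\label{D:Cond}
A pair~$(u', v')$ is an \emph{$\alpha$-reduct} of~$(u, v)$ \emph{over~$z$} if there is a word~$h$ such that
\[
u \sim_\alpha^z u'h, \qquad v \approx_\alpha^z v'h, \qquad\text{and either $h$ is empty or $hz$ is $\alpha$-small.}
\]
It is a \emph{strict} $\alpha$-reduct if $v \sim_\alpha^z v'h$ holds in addition. We say that a tile system satisfies~$(\DL)$ if the following holds.
\begin{equation}\tag{$\DL$}
\parbox{108mm}{For every letter~$s$, every relation $w = w'$, every grid $(s, w) \rev (u_1, v_1)$, and every word~$z$, there is a grid from~$(s, w')$ whose target is an $\alpha$-reduct of~$(u_1, v_1)$ over~$z$, where $\alpha = \lambda(w{=}w', [u_1z])$.}
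\end{equation}
\end{defi}

The condition stated in the introduction is the case in which $h$ is always empty. Allowing a remainder~$h$, as is done in~\cite{Dgp}, will make the condition necessary for completeness in the noetherian case.

\begin{lemm}\label{L:Push}
Assume $(\DL)$. For every ordinal~$\alpha$, the following hold for every grid $(u, v) \rev (u_1, v_1)$ and every word~$z$.
\begin{itemize}
\item[$(A_\alpha)$] If $v \sim_\alpha^{u_1z} v'$, then some grid from~$(u, v')$ has a target that is a strict $\alpha$-reduct of~$(u_1, v_1)$ over~$z$.
\item[$(B_\alpha)$] If $v \approx_\alpha^{u_1z} v'$, then some grid from~$(u, v')$ has a target that is an $\alpha$-reduct of~$(u_1, v_1)$ over~$z$.
\end{itemize}
\end{lemm}

\begin{proof}
For a fixed~$u$, it suffices to prove either statement when $v \to v'$ is a single step. Indeed, suppose that a first step leads to a reduct~$(u'_1, v'_1)$ over~$z$, with remainder~$h$. As $u_1z \equiv u'_1hz$ holds, the next step has the same rank over~$u'_1hz$ as over~$u_1z$. We treat it using the new grid and the word~$hz$, and obtain a reduct of~$(u'_1, v'_1)$ over~$hz$, with some remainder~$h'$. By~\eqref{E:Context}, this is a reduct of~$(u_1, v_1)$ over~$z$ with remainder~$h'h$, and it is strict if both reducts are.

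We use induction on~$\alpha$, and assume $(B_\beta)$ for all $\beta < \alpha$.

\smallskip
\emph{Proof of $(A_\alpha)$.} Let the step be $xwy \to xw'y$, with rank $\beta < \alpha$ over~$u_1z$. Split the grid into $(u, x) \rev (u_0, v_0)$ and $(u_0, wy) \rev (u_1, v_2)$, with $v_1 = v_0v_2$. The step $wy \to w'y$ is initial, so $(B_\beta)$ provides a grid $(u_0, w'y) \rev (u'_1, v'_2)$ whose target is a $\beta$-reduct of~$(u_1, v_2)$ over~$z$. Gluing gives $(u, xw'y) \rev (u'_1, v_0v'_2)$. All the steps involved have rank at most~$\beta$, and a $\beta$-small word is $\alpha$-small. Hence $(u'_1, v_0v'_2)$ is a strict $\alpha$-reduct of~$(u_1, v_1)$ over~$z$.

The definition of a strict reduct is symmetric in the two entries. By Lemma~\ref{L:Basic}(i), we therefore also have the transposed form of~$(A_\alpha)$: if $u \sim_\alpha^{v_1z} u'$, then some grid from~$(u', v)$ has a target that is a strict $\alpha$-reduct of~$(u_1, v_1)$ over~$z$.

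\smallskip
\emph{Proof of $(B_\alpha)$.} We omit the subscript~$\alpha$ and use induction on the length of~$u$. The case $u = \ew$ is trivial.

Assume that $u$ is a letter~$s$. By~$(A_\alpha)$, we need only consider an initial step $wy \to w'y$ of rank~$\alpha$ over~$u_1z$. Split the grid into
\[
(s, w) \rev (a, b) \quad\text{and}\quad (a, y) \rev (u_1, c), \quad\text{with } v_1 = bc.
\]
Since $yu_1z \equiv acz$ holds, we have $\alpha = \lambda(w{=}w', [acz])$. So $(\DL)$, applied with the word~$cz$, gives a grid $(s, w') \rev (a', b')$ and a word~$h$ such that
\begin{equation}\label{E:h}
a \sim^{cz} a'h, \qquad b \approx^{cz} b'h, \qquad\text{$h$ is empty or $hcz$ is $\alpha$-small.}
\end{equation}
The transposed form of~$(A_\alpha)$, applied to the second piece, gives a grid $(a'h, y) \rev (\bar u, \bar c)$ and a word~$k$ such that $u_1 \sim^z \bar uk$ and $c \sim^z \bar ck$ hold, and $k$ is empty or $kz$ is $\alpha$-small. Split this grid into
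\[
(a', y) \rev (u'_1, c') \quad\text{and}\quad (h, c') \rev (d, \bar c), \quad\text{with } \bar u = u'_1d.
\]
We claim that
\begin{equation}\label{E:dk}
hc \sim^z c'dk, \qquad\text{and $dk$ is empty or $dkz$ is $\alpha$-small.}
\end{equation}
If $h$ is empty, then $d$ is empty and $c' = \bar c$, so this is what we know about~$k$. Otherwise $hcz$ is $\alpha$-small and $hc \equiv h\bar ck \equiv c'dk$ holds, so \eqref{E:Small} applies. This proves~\eqref{E:dk}. Gluing now gives a grid $(s, w'y) \rev (u'_1, b'c')$, and we have
\[
u_1 \sim^z u'_1\,dk, \qquad v_1 = bc \approx^z b'hc \sim^z b'c'\,dk.
\]
Thus its target is an $\alpha$-reduct of~$(u_1, v_1)$ over~$z$.

Assume now $u = su_0$ with $u_0$ nonempty. Split the grid into
\[
(s, v) \rev (a, b) \quad\text{and}\quad (u_0, b) \rev (c, v_1), \quad\text{with } u_1 = ac.
\]
The case of a letter, applied with the word~$cz$, gives a grid $(s, v') \rev (a', b')$ and a word~$h$ satisfying~\eqref{E:h}. As $u_0$ is shorter than~$u$, the induction hypothesis applies to the lower piece and to $b \approx^{cz} b'h$. It gives a grid $(u_0, b'h) \rev (\bar c, \bar v)$ and a word~$k$ such that $c \sim^z \bar ck$ and $v_1 \approx^z \bar vk$ hold, and $k$ is empty or $kz$ is $\alpha$-small. Split this grid into
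\[
(u_0, b') \rev (c', v'_1) \quad\text{and}\quad (c', h) \rev (\bar c, d), \quad\text{with } \bar v = v'_1d.
\]
Then \eqref{E:dk} holds for the same reasons as above. Gluing gives a grid $(su_0, v') \rev (a'c', v'_1)$, and we have
\[
u_1 = ac \sim^z a'hc \sim^z a'c'\,dk, \qquad v_1 \approx^z v'_1\,dk.
\]
This completes the induction.
\end{proof}

\subsection{The criterion and its special cases}\label{SS:Main}

We can now prove the main result.

\begin{prop}\label{P:Main}
Let $\TT$ be a tile system for~$(\SSS, \RR)$ that satisfies~$(\DL)$ for some~$\lambda$.

\textup{(i)} The monoid~$M$ is left cancellative if, and only if, $a \equiv b$ holds for every tile $(s, s) \rev (a, b)$ of~$\TT$.

\textup{(ii)} If $\RR$ contains no $\ew$-relation, then reversing is complete for~$\TT$.
\end{prop}

\begin{proof}
A derivation has finitely many steps, so their ranks are bounded by some ordinal~$\alpha$. Hence Lemma~\ref{L:Push} implies the following. If $(u, v) \rev (u_1, v_1)$ and $v \equiv v'$ hold, then there are a grid $(u, v') \rev (u'_1, v'_1)$ and a word~$h$ satisfying $u_1 \equiv u'_1h$ and $v_1 \equiv v'_1h$.

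(i) A tile $(s, s) \rev (a, b)$ satisfies $sb \equiv sa$, so the condition is necessary. Conversely, assume the condition, and let $su \equiv sv$ with $s$ a letter. From the grid $(s, su) \rev (\ew, u)$, we obtain a grid $(s, sv) \rev (u'_1, v'_1)$ and a word~$h$ with $u'_1h \equiv \ew$ and $v'_1h \equiv u$. This grid splits into a tile $(s, s) \rev (a, b)$ and a grid $(a, v) \rev (u'_1, c)$, with $v'_1 = bc$. We deduce
\[
u \equiv bch \equiv ach \equiv vu'_1h \equiv v.
\]

(ii) Let $u \equiv v$. From the grid $(u, u) \rev (\ew, \ew)$, we obtain $(u, v) \rev (u'_1, v'_1)$ with $u'_1h \equiv v'_1h \equiv \ew$. In the absence of $\ew$-relations, $u'_1$ and~$v'_1$ must be empty.
\end{proof}

\begin{rema}
Unlike~(D1), Condition~$(\DL)$ puts no restriction on the monoid: if $\RR$ contains no $\ew$-relation, the system of all tiles satisfies it for every~$\lambda$. Indeed, given $(s, w) \rev (u_1, v_1)$ and a relation $w = tx$ with $t$ a letter, $(s, t) \rev (xu_1, v_1)$ is a tile, and gluing it with $(xu_1, x) \rev (u_1, \ew)$ gives $(s, tx) \rev (u_1, v_1)$. Of course, Proposition~\ref{P:Main}(i) is a tautology for that system. In practice one looks for a small system.
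\end{rema}

We now derive the earlier criteria, beginning with the noetherian ones.

\begin{coro}\label{C:Noeth}
Assume \textup{(D1)}. For every tile system, the following are equivalent.

\textup{(i)} Condition~$(\DL)$ holds for some~$\lambda$.

\textup{(ii)} Reversing is complete.

\textup{(iii)} For every letter~$s$, every relation $w = w'$, and every grid $(s, w) \rev (u_1, v_1)$, there are a grid $(s, w') \rev (u'_1, v'_1)$ and a word~$h$ with $u_1 \equiv u'_1h$ and $v_1 \equiv v'_1h$.

\noindent In particular, \textup{(D1)}, \textup{(D2)}, and~\textup{(D3)} imply left cancellativity.
\end{coro}

\begin{proof}
By~(D1), no nonempty word is equivalent to~$\ew$. We may thus assume that there is no $\ew$-relation, and (i) implies~(ii) by Proposition~\ref{P:Main}.

Assume~(ii). For a grid as in~(iii), we have $sv_1 \equiv w'u_1$, whence $(sv_1, w'u_1) \rev (\ew, \ew)$. This grid splits into four pieces
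\[
(s, w') \rev (u'_1, v'_1), \quad (u'_1, u_1) \rev (\ew, h), \quad (v_1, v'_1) \rev (h', \ew), \quad (h', h) \rev (\ew, \ew),
\]
and (iii) follows from Lemma~\ref{L:Basic}(i).

Assume~(iii), and put $\lambda(w{=}w', [y]) = \mu(wy)$. Every word~$z$ with $\mu(z) < \alpha$ is then $\alpha$-small. In the situation of~$(\DL)$, we have $\alpha = \mu(wu_1z) = \mu(sv_1z)$, so $u_1z$ and~$v_1z$ are $\alpha$-small. By~\eqref{E:Small}, the pair~$(u'_1, v'_1)$ given by~(iii) is an $\alpha$-reduct of~$(u_1, v_1)$ over~$z$, which proves~(i).

Finally, (D2) is the case $h = \ew$ of~(iii) for the standard system, and (D3) implies the condition of Proposition~\ref{P:Main}(i).
\end{proof}

The last assertion is \cite[Prop.~1.17]{Deh}. For the standard system, the equivalence of~(ii) and~(iii) is a form of the cube criterion of~\cite{Dgp}.

Next, consider a complemented presentation, and write $u \backslash v$ for the bottom edge of the standard grid from~$(u, v)$, when it exists. The \emph{sharp cube condition} on letters says that, for all letters~$r, s, t$, the words $(r \backslash s) \backslash (r \backslash t)$ and $(s \backslash r) \backslash (s \backslash t)$ are both undefined or are equal. Equivalently, for every letter~$r$ and every relation $w = w'$, the grids from~$(r, w)$ and~$(r, w')$ both fail to exist or have identical right edges.

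\begin{coro}[{\cite[Prop.~II.4.16]{Book}}]\label{C:Short}
If a complemented presentation satisfies the sharp cube condition on letters, and all sides of relations have length at most two, then its monoid is left cancellative.
\end{coro}

\begin{proof}
Consider a letter~$r$ and the relation $s(s \backslash t) = t(t \backslash s)$. The two grids, if they exist, have identical right edges. By the sharp cube condition, their bottom edges are $x(x \backslash y)$ and $y(y \backslash x)$, with $x = r \backslash s$ and $y = r \backslash t$. As $x$ and~$y$ have length at most one, these words are equal or are the two sides of a relation. So the standard system satisfies~$(\DL)$ for a constant~$\lambda$.
\end{proof}

Adjan's theorem needs nonstandard tiles. The \emph{left graph} of a presentation with no $\ew$-relation has vertex set~$\SSS$, and one edge for each relation, joining the first letters of its sides. The tiles below encode Adjan's procedure of moving the first letter of a word along this graph.

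\begin{coro}[\cite{Adj}]
If $\RR$ contains no $\ew$-relation and the left graph is a forest, with no loop or multiple edge, then $M$ is left cancellative.
\end{coro}

\begin{proof}
Let $\TT$ be the least set of tiles that contains the standard ones and is closed under the following rule. If $m$ is an inner vertex of the path from~$s$ to~$t$, if $(s, m) \rev (c, d)$ and $(m, t) \rev (a, b)$ are in~$\TT$, and if $(c, b) \rev (p, q)$ is a $\TT$-grid, then $(s, t) \rev (ap, dq)$ is in~$\TT$. The latter is a tile, as $sdq \equiv mcq \equiv mbp \equiv tap$ holds. The rule is symmetric, so $\TT$ is a tile system. Its only tile from~$(s, s)$ is the cancellation tile.

Let $s$ be a letter and $tx = t'y$ a relation. If $s$ is not in the component of~$t$ and~$t'$, there is no grid from~$(s, tx)$ or~$(s, t'y)$. Otherwise, we may assume that $t'$ lies on the path from~$t$ to~$s$. We claim that the tiles of~$\TT$ from~$(s, t)$ are exactly the tiles $(s, t) \rev (xu, v)$ such that $(s, t'y) \rev (u, v)$ holds.

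For $t' = s$, the only tile is $(s, t) \rev (x, y)$, and the claim is clear. For $t' \ne s$, the tiles described in the claim are those given by the rule with $m = t'$. It remains to show that a tile given by the rule with $m \ne t'$ is among them. By induction on the length of the path, we have $a = xu_0$ with $(m, t'y) \rev (u_0, b)$. Split this grid into $(m, t') \rev (f, e)$ and $(f, y) \rev (u_0, b')$, with $b = eb'$. Split $(c, b) \rev (p, q)$ into $(c, e) \rev (p_1, q_1)$ and $(p_1, b') \rev (p, q_2)$. The rule gives the tile $(s, t') \rev (fp_1, dq_1)$, and gluing gives $(fp_1, y) \rev (u_0p, q_2)$. Hence $(s, t'y) \rev (u_0p, dq)$ holds, with $ap = xu_0p$, and the claim is proved.

The only target of a grid from~$(xu, x)$ is~$(u, \ew)$. So, by the claim, the grids from~$(s, tx)$ and from~$(s, t'y)$ have the same targets. Thus $(\DL)$ holds for every~$\lambda$, and Proposition~\ref{P:Main} applies.
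\end{proof}

The next example uses both initial steps and the dependence of~$\lambda$ on its second argument.

\begin{exam}\label{X:Klein}
Take a simple graph with vertex set~$V$, a set~$X$ disjoint from~$V$, and a clique~$K_x$ of the graph for each~$x$ in~$X$. Let $M$ be generated by $V \cup X$, with the relations
\[
ab = ba \quad\text{for $\{a, b\}$ an edge}, \qquad x = axa \quad\text{for $x \in X$ and $a \in K_x$}.
\]
If some~$K_x$ has two elements~$a, b$, then the left graph contains a triangle, and some relations have a side of length three. Moreover, no presentation of~$M$ satisfies~(D1), because $xa^k \equiv a \cdot xa^{k+1}$ holds for every~$k$. We show that $M$ is nevertheless cancellative.

The presentation is complemented, with standard tiles $(a, b) \rev (a, b)$ and $(x, a) \rev (xa, \ew)$, together with their transposes and the cancellation tiles. For~$g$ in~$M$, let $d(g)$ be the number of letters of~$X$ in any word for~$g$. Put
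\[
\lambda(ab{=}ba, g) = 2d(g), \qquad \lambda(x{=}axa, g) = 2d(g) + 1.
\]
Let $w = w'$ be a relation and $s$ a letter that begins neither side. If $s$ is not adjacent in the left graph to both first letters, then there is no grid from~$(s, w)$ or~$(s, w')$: reversing stops at the first or second tile. (Here we use that $K_x$ is a clique.) Three cases remain, in which we write $d$ for~$d([z])$.
\begin{itemize}
\item For $s = c \in V$ and $ab = ba$, the targets are $(c, ab)$ and~$(c, ba)$. They differ by an initial step of rank $\alpha = 2d$ on the bottom edge.
\item For $s = x \in X$ and $ab = ba$, the targets are $(xba, \ew)$ and~$(xab, \ew)$. They differ by a step of rank~$2d$, whereas $\alpha = 2d + 2$.
\item For $s = b \in V$ and $x = axa$, the targets are $(\ew, xb)$ and~$(\ew, axba)$. In $xb \to axab \to axba$, the first step is initial of rank $\alpha = 2d + 1$, and the second has rank~$2d$.
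\end{itemize}
So $(\DL)$ holds and $M$ is left cancellative. Reading words backwards preserves the relations, so $M$ is right cancellative too.
\end{exam}

\subsection{The ranks cannot be omitted}\label{SS:Counter}

Consider the fourteen letters $\gf, \gG$ and $\ga_i, \gc_i, \gd_i, \gee_i, \gp_i, \gq_i$ for $i = 1, 2$, and the twelve relations
\begin{equation}\label{E:Counter}
\begin{gathered}
\ga_1 = \ga_2, \quad \ga_i = \gf\gp_i\gc_i, \qquad\qquad \gp_1\gq_1 = \gp_2\gq_2, \quad \gG = \gp_i\gd_i,\\
\gc_i = \gq_i\ga_i, \quad \gd_i = \gq_i\gf\gG, \quad \gd_i = \gc_i\gee_i.
\end{gathered}
\end{equation}

\begin{prop}\label{P:Counter}
The presentation~\eqref{E:Counter} is complemented, and it satisfies \textup{(D2)}, \textup{(D3)}, and the sharp cube condition on letters. Its monoid is not left cancellative.
\end{prop}

\begin{proof}
The left graph consists of the four disjoint triangles $\{\gf, \ga_1, \ga_2\}$, $\{\gG, \gp_1, \gp_2\}$, $\{\gc_i, \gd_i, \gq_i\}$ and the isolated vertices~$\gee_i$. So the presentation is complemented, and (D3) holds. We have the derivations
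\begin{gather}
\label{E:Der1}
\gp_1\gc_1 \to \gp_1\gq_1\ga_1 \to \gp_2\gq_2\ga_1 \to \gp_2\gq_2\ga_2 \to \gp_2\gc_2,\\
\label{E:Der2}
\gf\gG \to \gf\gp_i\gd_i \to \gf\gp_i\gc_i\gee_i \to \ga_i\gee_i.
\end{gather}
By~\eqref{E:Der2}, we obtain $\ga_1\gee_1 \equiv \gf\gG \equiv \ga_2\gee_2 \equiv \ga_1\gee_2$. No relation applies to the word~$\gee_1$, so $\gee_1 \not\equiv \gee_2$, and left cancellation fails.

Let $w = w'$ be a relation and $s$ a letter. If $s$ is outside the triangle that contains the first letters of~$w$ and~$w'$, there is no grid from~$(s, w)$ or~$(s, w')$. So we need only consider the third vertex of that triangle. Let $\{i, j\} = \{1, 2\}$. We first note the grids
\[
(\gp_j\gc_j, \gp_i\gc_i) \rev (\ew, \ew) \qquad\text{and}\qquad (\gf\gG, \ga_i) \rev (\gee_i, \ew).
\]
The first is made of the tiles from $(\gp_j, \gp_i)$, $(\gq_i, \gc_i)$, $(\gc_j, \gq_j)$, and~$(\ga_j, \ga_i)$. The second is made of the tiles from $(\gf, \ga_i)$, $(\gG, \gp_i)$, and~$(\gd_i, \gc_i)$. Using them and their transposes, we find the following targets. The last column is used in Remark~\ref{R:Initial} only.
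\[
\begin{array}{c|c|c|c|c}
s & w = w' & \text{from } (s, w) & \text{from } (s, w') & \text{rank}\\
\hline
\gf & \ga_1 = \ga_2 & (\ew, \gp_1\gc_1) & (\ew, \gp_2\gc_2) & 2\\
\ga_j & \ga_i = \gf\gp_i\gc_i & (\ew, \ew) & (\ew, \ew) & 0\\
\gG & \gp_1\gq_1 = \gp_2\gq_2 & (\gf\gG, \ew) & (\gf\gG, \ew) & 0\\
\gp_j & \gG = \gp_i\gd_i & (\ew, \gd_j) & (\ew, \gq_j\gf\gG) & 1\\
\gd_i & \gc_i = \gq_i\ga_i & (\gee_i, \ew) & (\gee_i, \ew) & 0\\
\gc_i & \gd_i = \gq_i\gf\gG & (\ew, \gee_i) & (\ew, \gee_i) & 0\\
\gq_i & \gd_i = \gc_i\gee_i & (\ew, \gf\gG) & (\ew, \ga_i\gee_i) & 2
\end{array}
\]
In each row the right edges are identical, which is the sharp cube condition. The bottom edges are identical, or equivalent by~\eqref{E:Der1}, by a defining relation, or by~\eqref{E:Der2}. This proves~(D2).
\end{proof}

Thus neither (D1) in the criterion of~\cite{Deh}, nor the bound on lengths in Corollary~\ref{C:Short}, can be deleted.

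\begin{rema}\label{R:Initial}
Give the relations of~\eqref{E:Counter} the ranks listed in the table. All the steps used above to connect bottom edges then have smaller rank than the relation under consideration, except for one step of equal rank in each of~\eqref{E:Der1} and~\eqref{E:Der2}, and these steps are not initial. So Proposition~\ref{P:Main} becomes false if we allow even a single step of equal rank at an arbitrary position of the bottom edge.
\end{rema}

\section{The monoids of colored braids}\label{S:Braids}

Let $C$ be a nonempty set. The monoid~$\BP{n, C}$ has generators~$\sg ia$, for $1 \le i < n$ and $a$ in~$C$, and relations
\begin{align}
\label{E:Comm}
\sg ia \sg jb &= \sg jb \sg ia &&\text{for } |i - j| \ge 2,\\
\label{E:YB}
\sg ia \sg jb \sg ic &= \sg jc \sg ib \sg ja &&\text{for } |i - j| = 1.
\end{align}
The monoid~$\BPr{n, C}$ is defined in the same way, except that \eqref{E:YB} is imposed only for $b \in \{a, c\}$. This restricted relation is the braid form of the transitive Yang--Baxter equation of~\cite{BGL}. In both monoids, reading words backwards induces an anti-automorphism. We draw a word as a diagram of $n$~strands running from left to right, with positions numbered from the bottom, and $\sg ia$ a crossing of color~$a$ at positions $i$ and~$i + 1$.

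\subsection{Embeddability and the $3$-Ore condition}

A monoid satisfies the \emph{$3$-Ore condition} of~\cite{Dit} if any three elements that pairwise admit a common right multiple admit one together, and likewise for left multiples. The next result answers Questions 2.6 and~2.7 of~\cite{Deh} positively. We use Garside's theorems~\cite{Gar} that the positive braid monoid~$\BP n$ embeds in the braid group~$B_n$, and that finitely many elements of~$\BP n$ always have a common right multiple.

\begin{prop}
The monoid~$\BP{n, C}$ embeds in its universal group and satisfies the $3$-Ore condition.
\end{prop}

\begin{proof}
Let $P$ be the set of two-element subsets of~$\{1, \dots, n\}$. For a colored word~$w$, let $\beta(w)$ be the braid obtained by forgetting colors. For~$e$ in~$P$, let $c_e(w) \in C^*$ be the sequence of colors of the crossings between the two strands that start at the positions in~$e$. In~\eqref{E:Comm} and~\eqref{E:YB}, the crossings involve distinct pairs of strands, and each pair has the same color on both sides. Hence $w \mapsto ((c_e(w))_e, \beta(w))$ induces a homomorphism from~$\BP{n, C}$ to $F^P \rtimes B_n$, where $F$ is the free group on~$C$ and $B_n$ acts by permuting strands.

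Assume that $w$ and~$w'$ have the same image. Their underlying words are then connected by positive braid relations. Since \eqref{E:YB} holds for all colors, this derivation lifts to a derivation from~$w$ to a word~$w''$ with the same underlying word as~$w'$. The words $w'$ and~$w''$ have the same sequences~$c_e$, so they are equal. Thus the homomorphism is injective, and $\BP{n, C}$ embeds in a group, hence in its universal group.

Let $g_1, g_2, g_3$ pairwise admit common right multiples, and let $\beta$ be a common right multiple of the braids~$\beta(g_i)$ in~$\BP n$. For each~$e$, any two of the words~$c_e(g_i)$ are prefixes of a common word, so all three are prefixes of the longest one. Extend the latter to a word~$c_e$ whose length is the number of crossings of the pair~$e$ in~$\beta$. For each~$i$, take a positive word for~$\beta$ that begins with the underlying word of a representative of~$g_i$, and color it according to the sequences~$c_e$. This gives a right multiple of~$g_i$, and by injectivity it does not depend on~$i$. Left multiples are treated using the anti-automorphism.
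\end{proof}

Question~2.8 of~\cite{Deh} asks whether the $3$-Ore condition implies embeddability for cancellative monoids that need not have gcds. The answer is negative, and a classical example shows it. Malcev~\cite{Mal} proved that
\[
N = \langle a, b, c, d, a', b', c', d' \mid ac = bd,\ ac' = bd',\ a'c = b'd \rangle^+
\]
is cancellative and embeds in no group; see also \cite[Remark~1.18]{Deh}.

\begin{prop}
The monoid~$N$ satisfies the $3$-Ore condition.
\end{prop}

\begin{proof}
No letter occurs both first and second in a side of a relation. So, in any word, the factors that are sides of relations are disjoint, and the equivalent words are obtained by switching some of these factors independently.

Let $g$ and~$h$ have a common right multiple. Take two words for it, beginning with a word for~$g$ and a word for~$h$ respectively. If $g$ is shorter than~$h$, every switched factor that starts within~$g$ ends within~$h$, so $g$ left divides~$h$. If $g$ and~$h$ are distinct and have the same length, then $\{g, h\}$ has the form $\{fa, fb\}$ or $\{fa', fb'\}$. No relation affects such a final letter, so $g$ determines~$h$. Hence, among three elements that pairwise admit common right multiples, at most two distinct ones have maximal length, and a common right multiple of those is a right multiple of the others. The argument for left multiples is the same, with the pairs $\{cf, df\}$ and $\{c'f, d'f\}$.
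\end{proof}

\subsection{The restricted monoid}

By \cite[Fact~2.10]{Deh}, standard reversing is not complete for the presentation of~$\BPr{n, C}$ in general. We show that cancellation itself fails, which gives a negative answer to both parts of \cite[Question~2.11]{Deh}.

\begin{prop}\label{P:BGL}
For $n \ge 12$ and $\#C \ge 2$, the monoid~$\BPr{n, C}$ is neither left nor right cancellative. In particular, it embeds in no group.
\end{prop}

From now on, $\equiv$ refers to~$\BPr{n, C}$, and any two strands of a diagram cross at most once. Three pairwise crossing strands form a \emph{triangle} if, on each of them, the crossings with the other two are consecutive. Commutations preserve the order of the crossings along each strand, and an application of~\eqref{E:YB} flips a triangle. Three pairwise crossing strands, taken on their own, have type \emph{up} or \emph{down} according to whether they form the word $\sigma_1\sigma_2\sigma_1$ or $\sigma_2\sigma_1\sigma_2$. In type up, the region they enclose lies above the middle strand and below the two outer ones. In type down, it is the opposite.

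Fix two colors $a \ne b$. Suppose that, of any two strands, one is declared to \emph{dominate} the other. We color a crossing with~$a$ if the strand coming from below dominates, and with~$b$ otherwise. In a triangle formed by strands $p, q, r$, listed from the bottom, the middle letter is the crossing of $p$ and~$r$. The flip fails to be a relation of~$\BPr{n, C}$ exactly when $pq$ and~$qr$ have one color and $pr$ has the other, that is, when domination is cyclic on~$\{p, q, r\}$. We call such triples \emph{cyclic}.

Finitely many distinct nonvertical lines in the $(t, y)$-plane, with no triple point, form a diagram. Once domination is specified, they define a colored word up to commutations.

\begin{lemm}\label{L:Lines}
Consider two such arrangements $y = m_pt + c_p$ and $y = m_pt + c'_p$, with the same slopes and the same domination. Assume that parallel lines are in the same order in both, and that each cyclic triple of pairwise crossing lines has the same type in both. Then the two colored words are equivalent.
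\end{lemm}

\begin{proof}
The orders and types in the statement are prescribed by strict linear inequalities on the vector~$(c_p)$, so they define a convex open set. Three lines with distinct slopes are concurrent on a hyperplane, and distinct triples give distinct hyperplanes. Join $(c_p)$ to~$(c'_p)$ within the convex set by a polygonal path that crosses these hyperplanes one at a time. Along the path, the word changes by commutations and by flips of triangles that are not cyclic.
\end{proof}

The construction starts from two six-strand diagrams such that any sequence of flips from the first to the second must flip some triple twice. That this can happen is known, see~\cite{BFRR}. We double the strands in order to forbid the relevant flips by means of colors.

\begin{proof}[Proof of Proposition~\ref{P:BGL}]
We construct words $D_+$, $D_-$, and~$\pi$ on twelve strands such that $D_+ \not\equiv D_-$ and $\pi D_+ \equiv \pi D_-$. The failure of right cancellation then follows from the anti-automorphism.

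\smallskip
\emph{Step 1: six strands.} Let $y = m_kt + c_k$, for $k = 1, \dots, 6$, be the lines
\[
y = 2t, \quad y = t + 1, \quad y = 0, \quad y = -2t - 2, \quad y = -3t, \quad y = -8t + 10.
\]
Their intersection points are, from left to right, $234$, $14$, $25$, $135$, $126$, $36$, and~$456$, at $t = -1, -\frac12, -\frac14, 0, 1, \frac54$, and~$2$. Call this arrangement~$Q_+$, and let $Q_-$ be its image $y = m_kt - c_k$ under a half-turn. In both, resolve the triple points $135$ and~$456$ with type up, and $234$ and~$126$ with type down. We obtain the words
\begin{align*}
w_+ &= \sigma_3\sigma_2\sigma_3 \cdot \sigma_1 \cdot \sigma_4 \cdot \sigma_2\sigma_3\sigma_2 \cdot \sigma_5\sigma_4\sigma_5 \cdot \sigma_3 \cdot \sigma_1\sigma_2\sigma_1,\\
w_- &= \sigma_4\sigma_5\sigma_4 \cdot \sigma_3 \cdot \sigma_2\sigma_1\sigma_2 \cdot \sigma_3\sigma_4\sigma_3 \cdot \sigma_2 \cdot \sigma_5 \cdot \sigma_4\sigma_3\sigma_4.
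\end{align*}
In~$w_+$, each strand meets the others in the following order:
\[
1\colon 43562, \quad 2\colon 43561, \quad 3\colon 42156, \quad 4\colon 32156, \quad 5\colon 21346, \quad 6\colon 21345.
\]
Comparing consecutive entries shows that the only triangles of~$w_+$ are $135$, $456$, $234$, and~$126$. In~$w_-$, strand~$1$ meets the others in the order~$62354$.

\smallskip
\emph{Step 2: the words $D_\pm$.} Replace each strand~$k$ of~$w_\pm$ with a cable of two parallel strands, $\un k$ below and $\ov k$ above. The three strands of a triangle in the doubled diagram belong to three different cables. These cables must form a triangle of the original diagram, and the strands must be those on its inner side. So the doubled diagram of~$w_+$ has exactly four triangles:
\begin{equation}\label{E:Layers}
\{\un1, \ov3, \un5\}, \qquad \{\un4, \ov5, \un6\}, \qquad \{\ov2, \un3, \ov4\}, \qquad \{\ov1, \un2, \ov6\}.
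\end{equation}
These sets partition the twelve strands. Make domination cyclic on each of them, and let every strand of an earlier set dominate every strand of a later one. The cyclic triples are then exactly those of~\eqref{E:Layers}. Let $D_\pm$ be the resulting colored words.

All triangles of~$D_+$ are cyclic, so only commutations can ever be applied to~$D_+$. The order of the crossings along~$\un1$ is different in $D_+$ and in~$D_-$. Hence $D_+ \not\equiv D_-$.

\smallskip
\emph{Step 3: twisting the cables.} Let $\pi$ be the diagram $\sigma_1\sigma_3 \cdots \sigma_{11}$ in which each~$\ov k$ starts below~$\un k$ and crosses it. Let $E_\pm$ be the doubled diagram of~$w_\pm$ with $\ov k$ below~$\un k$ in every cable. All of these are colored using the domination of Step~2. In~$\pi D_\pm$, slide each crossing of~$\pi$ along its cable to the right end of the diagram. Each flip used involves both strands of a cable, so it is not cyclic. We obtain
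\[
\pi D_+ \equiv E_+\pi' \qquad\text{and}\qquad \pi D_- \equiv E_-\pi',
\]
with the same word~$\pi'$ of length six. It remains to prove $E_+ \equiv E_-$.

\smallskip
\emph{Step 4: straightening.} For a small $\eta > 0$, let $A_\pm$ be the arrangement of the twelve lines
\[
\un k\colon\ y = m_kt \pm c_k + \eta, \qquad\qquad \ov k\colon\ y = m_kt \pm c_k - \eta,
\]
with the constant terms slightly perturbed so that there is no triple point. In both arrangements, $\ov k$ is below~$\un k$. For the first two triples of~\eqref{E:Layers}, the outer lines have been raised and the middle line lowered from a triple point of~$Q_\pm$, so the type is up. For the last two triples it is the opposite, so the type is down. By Lemma~\ref{L:Lines}, the words of $A_+$ and~$A_-$ are equivalent.

For $\eta$ small, the word of~$A_+$ and the word~$E_+$ are both products of seven blocks, one for each intersection point of~$Q_+$. At a double point, the two blocks agree up to commutations. At a triple point, the block of~$A_+$ is the word of three pairs of parallel lines. So is the block of~$E_+$, with the same slopes: take three lines of the prescribed type and double each of them closely. Parallel lines are in the same order in the two blocks. The six strands contain exactly one cyclic triple, and it has the same type in both. By Lemma~\ref{L:Lines}, the two blocks are equivalent.

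Hence $E_+$ is equivalent to the word of~$A_+$. In the same way, $E_-$ is equivalent to the word of~$A_-$. We conclude that $E_+ \equiv E_-$ holds, whence $\pi D_+ \equiv \pi D_-$.
\end{proof}

The proof uses four disjoint cyclic triples, which is why it needs twelve strands. It gives no information on the smaller values of~$n$.

\begin{ques}
For $\#C \ge 2$, what is the least~$n$ such that $\BPr{n, C}$ is not cancellative? What is the least~$n$ such that it does not embed in its universal group?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Adj} S.I.~Adjan, \emph{Defining relations and algorithmic problems for groups and semigroups}, Proc. Steklov Inst. Math. \textbf{85} (1966).

\bibitem{BGL} A.~Berenstein, J.~Greenstein, and J.-R.~Li, \emph{Monomial bialgebras}, arXiv:2602.02342.

\bibitem{BFRR} O.~Bodini, T.~Fernique, M.~Rao, and E.~R\'emila, \emph{Distances on rhombus tilings}, Theoret. Comput. Sci. \textbf{412} (2011), 4787--4794; arXiv:0911.2804.

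\bibitem{Dgc} P.~Dehornoy, \emph{On completeness of word reversing}, Discrete Math. \textbf{225} (2000), 93--119.

\bibitem{Dgp} P.~Dehornoy, \emph{Complete positive group presentations}, J. Algebra \textbf{268} (2003), 156--197; arXiv:math/0111275.

\bibitem{Dit} P.~Dehornoy, \emph{Multifraction reduction I: The 3-Ore case and Artin--Tits groups of type FC}, J. Comb. Algebra \textbf{1} (2017), 185--228.

\bibitem{Deh} P.~Dehornoy, \emph{A cancellativity criterion for presented monoids}, arXiv:1802.04607.

\bibitem{Book} P.~Dehornoy, with F.~Digne, E.~Godelle, D.~Krammer, and J.~Michel, \emph{Foundations of Garside Theory}, EMS Tracts in Mathematics, vol.~22, 2015.

\bibitem{Gar} F.A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford \textbf{20} (1969), 235--254.

\bibitem{Mal} A.~Malcev, \emph{On the immersion of an algebraic ring into a field}, Math. Ann. \textbf{113} (1937), 686--691.

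\bibitem{vO} V.~van Oostrom, \emph{Confluence by decreasing diagrams}, Theoret. Comput. Sci. \textbf{126} (1994), 259--280.

\end{thebibliography}

\end{document}
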